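\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\var}{var}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\BMF}{B_{\mathrm{MF}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\title[The slowest Ising dynamics]{Free energy barriers and the slowest
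Ising dynamics on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slow the Glauber dynamics of a zero-field Ising ferromagnet
can be on a graph with $n$ vertices and maximal degree $d$. If $d$ exceeds an
absolute constant and $(d-1)\tanh^2\beta\le1$, the largest relaxation time is
$\exp(nB_d(\beta)+o(n))$, where $B_d(\beta)$ is the explicit barrier of the
Bethe free energy. Random regular graphs are then the slowest of all graphs on
the exponential scale. The formula fails for every larger $\beta$, so it holds
exactly up to the Kesten--Stigum threshold. We also prove, for all degrees and
temperatures, that the free energy barrier of the associated discrete
McKean--Vlasov equation bounds the logarithm of the relaxation time up
to~$o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed of convergence to equilibrium for the
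ferromagnetic Ising measures
\begin{equation}\label{e:ising}
 \mu(\sigma)=\frac1Z\exp\Big(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v\Big),
 \qquad \sigma\in\{-1,1\}^V,
\end{equation}
where $(V,E)$ is a finite simple graph and $J_{uv}\ge0$. In the Glauber
dynamics each spin is resampled at rate one from its conditional law. Let
$\trel(J)$ be the inverse of its spectral gap. We write $\cJ_n(d,\beta)$ for
the set of all couplings $0\le J_{uv}\le\beta$ on graphs with $n$ vertices and
degrees at most $d$, where $d\ge3$, and we study the worst case
\[
 T_n(d,\beta):=\sup\{\trel(J):J\in\cJ_n(d,\beta)\}.
\]

For mean-field systems, long-time behavior is governed by a finite-dimensional
free energy. Place $N$ spins at each vertex and couple spins at $u$ and $v$
with strength $J_{uv}/N$. As $N\to\infty$, the magnetizations solve
$\dot m=-m+\tanh(Jm)$. This is a McKean--Vlasov equation on $V\times\{-1,1\}$,
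with the vertex as a conserved label. Erbar, Fathi, Laschos and Schlichting
\cite{EFLS} identified equations of this type as gradient flows of a free
energy. Up to normalization, the free energy here is
\begin{equation}\label{e:MF}
 \cF_J(m)=\sum_{u\in V}\sum_{s=\pm1}\frac{1+sm_u}2\log(1+sm_u)
          -\sum_{uv\in E}J_{uv}m_um_v,\qquad m\in[-1,1]^V.
\end{equation}
Passing between the two ordered phases through $m=0$ costs
\[
 \BMF(J):=\cF_J(0)-\min\cF_J .
\]

We ask what such barriers say when no mean-field limit is taken, that is, for
$N=1$ on an arbitrary sparse graph. The mean-field approximation of $\log Z$
then has an error of order $n$, as large as the barrier itself. Nevertheless,
Theorem~\ref{thm:MF} shows that
\[
 \log\trel(J)\le\BMF(J)+o(n)\qquad\text{uniformly over }\cJ_n(d,\beta).
\]

Our main result is the sharp form of this bound. Put $\theta=\tanh\beta$ and let
$\alpha=\alpha(\theta)$ be the largest solution in $[0,1]$ of
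\begin{equation}\label{e:alpha}
 \alpha=\tanh\big((d-1)\artanh(\theta\alpha)\big).
\end{equation}
It is positive if and only if $(d-1)\theta>1$. The \emph{Bethe barrier} is
\begin{equation}\label{e:bethe}
 B_d(\beta):=\log\frac{(1+\theta\alpha)^d+(1-\theta\alpha)^d}{2}
             -\frac d2\log(1+\theta\alpha^2).
\end{equation}
Theorem~\ref{thm:main} states that, for all $d$ above an absolute constant and
all $\beta\ge0$,
\begin{equation}\label{e:main}
 \lim_{n\to\infty}\frac1n\log T_n(d,\beta)=B_d(\beta)
 \qquad\Longleftrightarrow\qquad (d-1)\tanh^2\beta\le1 .
\end{equation}
The condition on the right is the Kesten--Stigum bound for the $d$-regular
tree. It allows $\beta$ up to about $d^{-1/2}$, whereas exponential slowdown
already begins at about $d^{-1}$. The upper bound in \eqref{e:main} requires no
assumption on girth, expansion or regularity.

\subsection{Relaxation on graphs of bounded degree}

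Mossel and Sly \cite{MS} proved rapid mixing on all graphs of maximal degree
$d$ when $(d-1)\theta<1$. When $(d-1)\theta>1$, random regular graphs are
exponentially slow \cite{GM,MS}. At the threshold, mixing is polynomial
\cite{CCYZ}. These results decide whether $T_n(d,\beta)$ grows exponentially,
but they do not give the rate.

General upper bounds above the threshold come from the cutwidth \cite{BKMP} or
from localization. By the latter method, Pei \cite{Pei} recently obtained the
bound $n^{C}\exp(Cn\eta^2)$ when $\eta=(d-1)\theta-1$ is small and positive,
with a large absolute constant $C$. To our knowledge, the worst-case rate was
not known at any temperature where it is positive.

\subsection{Barriers for mean-field models and random graphs}

On the complete graph, the rate is the barrier of the Curie--Weiss free energy
\cite{DLP}. For random regular graphs, Can, van der Hofstad and Kumagai
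\cite{CHK} found the rate for the annealed dynamics and gave exponential bounds
for the quenched one. Gheissari, Perkins and Yap \cite{GPY} determined the large
deviations of the magnetization on these graphs below the Kesten--Stigum
threshold. Simulations comparing transition rates with the Bethe barrier are
reported in \cite{CRZ}.

These works treat particular graphs, on which the relevant free energy can be
computed. On a general graph, short cycles change the free energy of the
ordered phases and that of the bottleneck by amounts of order $n$. We have to
compare the two changes without knowing either of them.

\subsection{Almost Gibbs measures and correlation inequalities}

We switch on the couplings gradually and differentiate the spectral gap, a
device used for the complete graph in \cite{Kar}. The derivative of the
logarithm is the difference of the energies of two probability measures. Their
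densities are proportional to $f^2$ and $|\nabla f|^2$, where $f$ is the slowest
mode, so they describe the wells and the bottleneck. A Bochner-type commutation
(compare \cite{BCDP}) shows that both have Fisher information of order one. As
in the entropy method \cite{HS,GPV}, both are therefore Gibbs measures on most
balls, with unknown boundary conditions.

It remains to bound how far the spin correlations under an arbitrary boundary
condition can fall below those under the plus boundary condition. This is the
main new step, Proposition~\ref{prop:bethe}. Its proof combines the telescoping
identity of Weitz \cite{Wei} with an inequality of Lebowitz type \cite{Leb}. We
also use two known bounds on the plus magnetization, the mean-field bound
\cite{Tho} and the tree bound (see \cite{CDKP,Pei}). The lower bounds follow
known first moment arguments, and the contribution of this paper lies in the
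upper bounds.

\subsection{Outline}

Section~\ref{S:gap} reduces the problem to conditional measures on balls.
Section~\ref{S:barriers} states two local inequalities and derives the main
results from them. The local inequalities are proved in Section~\ref{S:local}.
Appendix~\ref{S:corr} contains the correlation inequality, and
Appendix~\ref{S:random} the estimates on random regular graphs.

\section{Spectral gap and almost Gibbs measures}\label{S:gap}

We first replace the Glauber dynamics by a comparable one in
Section~\ref{S:setting}. Its gap is differentiated in Section~\ref{S:deriv}, and
the resulting formula is localized in Section~\ref{S:balls}.

\subsection{Discrete setting}\label{S:setting}

\begin{notation}
In Sections~\ref{S:gap} and~\ref{S:barriers}, constants $C$ depend only on $d$,
$\beta$ and any parameter shown as a subscript. Edges with coupling zero are
discarded. We write $v\sim u$ for adjacency and $\Lambda(u,R)$ for the closed
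ball of radius $R$ around $u$.
\end{notation}

Let $\sigma^x$ be $\sigma$ with the spin at $x$ reversed, and set
\[
 \nabla_xf(\sigma)=f(\sigma^x)-f(\sigma),\qquad
 |\nabla f|^2=\sum_{x\in V}(\nabla_xf)^2,\qquad
 \cE(f)=\mu\big(|\nabla f|^2\big).
\]
Then $\cE(f)=-\mu(f\cL f)$ for the reversible generator
\[
 \cL=\sum_{x\in V}c_x\nabla_x,\qquad
 c_x(\sigma)=1+\frac{\mu(\sigma^x)}{\mu(\sigma)}\in[1,1+e^{2d\beta}].
\]
Let $\lambda(J)=\min\cE(f)/\var_\mu(f)$ be its gap. We have $\lambda(0)=4$, and
the test function $\sigma_x$ gives $\lambda(J)\le4$. The Dirichlet form of the
Glauber dynamics is obtained from $\cE$ by inserting the weights
$\frac14\cosh^{-2}(\sum_yJ_{xy}\sigma_y)$. Hence
\begin{equation}\label{e:compare}
 4\le\lambda(J)\,\trel(J)\le4\cosh^2(d\beta).
\end{equation}

\begin{definition}[Fisher information]
For a probability measure $\nu=\rho\mu$ we set $\cI(\nu):=\cE(\sqrt\rho)$.
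\end{definition}

We use three classical facts about ferromagnets with an external field $k$
\cite{FKG,Gin}. Magnetizations increase with $k$ (FKG). For $k\ge0$, the
expectations of products of spins are non-negative and increase with $J$ and $k$
(Griffiths). Finally, if $|k|\le k^+$ pointwise, then by Ginibre's inequality
\begin{equation}\label{e:ginibre}
 \Big|\Big\langle\prod_{x\in W}\sigma_x\Big\rangle_{k}\Big|
 \le\Big\langle\prod_{x\in W}\sigma_x\Big\rangle_{k^+}
 \qquad\text{for every set }W\text{ of vertices}.
\end{equation}

\subsection{Derivative of the gap}\label{S:deriv}

For $J\in\cJ_n(d,\beta)$, choose $f$ with $\cL f=-\lambda f$ and $\mu(f^2)=1$,
where $\lambda=\lambda(J)$. Define the probability measures
\[
 \nu_0:=f^2\mu,\qquad \nu_1:=\lambda^{-1}|\nabla f|^2\mu .
\]

\begin{proposition}[Wells and bottleneck]\label{prop:deriv}
We have $\cI(\nu_0)\le C$ and $\cI(\nu_1)\le C$. Along a piecewise linear path
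$t\mapsto J(t)$, the function $\log\lambda(J(t))$ is Lipschitz, and for a.e.~$t$
\begin{equation}\label{e:deriv}
 -\frac{d}{dt}\log\lambda(J(t))
 =\sum_{uv\in E}\dot J_{uv}\,
   \big(\nu_0(\sigma_u\sigma_v)-\nu_1(\sigma_u\sigma_v)\big).
\end{equation}
\end{proposition}

\begin{proof}
First, $\cI(\nu_0)=\cE(|f|)\le\lambda\le4$. The operators $\nabla_x$ commute, so
\[
 \nabla_x\cL f=\cL\nabla_xf+\sum_y(\nabla_xc_y)\,(\nabla_yf)(\sigma^x).
\]
The coefficient $\nabla_xc_y$ is bounded, and it vanishes unless $y=x$ or
$y\sim x$. Multiply by $\nabla_xf$, integrate, and use
$\mu(\sigma^x)\le C\mu(\sigma)$. This gives
\[
 \cE(\nabla_xf)\le\lambda\,\mu\big((\nabla_xf)^2\big)
   +C\sum_{y\in\Lambda(x,1)}\mu\big((\nabla_yf)^2\big).
\]
Summing over $x$, we find $\sum_x\cE(\nabla_xf)\le C\lambda$. The triangle
inequality for the Euclidean norm gives
$(\nabla_y|\nabla f|)^2\le\sum_x(\nabla_y\nabla_xf)^2$. Therefore
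$\cI(\nu_1)=\lambda^{-1}\cE(|\nabla f|)\le C$.

Each $\log\mu(\sigma)$ is Lipschitz in $t$. Hence so are the logarithms of all
Rayleigh quotients, with a common constant, and so is their minimum. Fix a point
$t$ of differentiability of $\lambda$ and $J$, and the corresponding $f$. The
Rayleigh quotient of this fixed function lies above $\lambda$ along the path and
touches it at $t$, so the two derivatives agree. Since $\mu(f)=0$,
differentiating the quotient yields \eqref{e:deriv}.
\end{proof}

\subsection{Conditioning on balls}\label{S:balls}

Let $K_\Lambda$ be the conditional expectation under $\mu$ given the spins
outside $\Lambda$, viewed as a Markov kernel. We abbreviate
$K_{u,R}=K_{\Lambda(u,R)}$.

\begin{lemma}\label{lem:balls}
Let $\nu\in\{\nu_0,\nu_1\}$. For every $R\geq 1$,
\begin{equation}\label{e:dlr}
 \sum_{u\in V}\|\nu-\nu K_{u,R}\|_{1}\le C_R\sqrt n .
\end{equation}
Moreover, for every integer $L\ge1$ there is an $R\in[L+1,3L]$ such that
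\begin{equation}\label{e:match}
 \sum_{u\in V}\sum_{v\sim u}\nu\big(|K_{u,R}\sigma_v-K_{v,R}\sigma_v|\big)
 \le2dn\Big(\frac1L+\frac{C_L}{\sqrt n}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu=\rho\mu$ and $\Lambda=\Lambda(u,R)$. The density of $\nu K_\Lambda$
is $K_\Lambda\rho$. Two configurations which agree outside $\Lambda$ are joined
by at most $|\Lambda|$ spin flips, along which $\mu$ changes by a factor at most
$C_R$. Together with the Cauchy--Schwarz inequality, this gives
\[
 \mu\big(|\rho-K_\Lambda\rho|\big)
 \le C_R\sum_{y\in\Lambda}\mu\big(|\nabla_y\rho|\big)
 \le C_R\sum_{y\in\Lambda}\mu\big((\nabla_y\sqrt\rho)^2\big)^{1/2}.
\]
The sum over $u$ is at most $C_R\sqrt{n\,\cI(\nu)}$, which proves \eqref{e:dlr}.

Set $q_{v,r}=\nu((K_{v,r}\sigma_v)^2)\in[0,1]$. By telescoping, one of the $L$
radii $R=L+1,L+3,\dots,3L-1$ satisfies $\sum_v(q_{v,R-1}-q_{v,R+1})\le n/L$. Let
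$\Lambda(v,R-1)\subset\Lambda\subset\Lambda(v,R+1)$. The kernels of these three
sets are also conditional expectations under $\tilde\nu=\nu K_{v,R+1}$. By
orthogonality,
\[
 \tilde\nu\big((K_\Lambda\sigma_v-K_{v,R+1}\sigma_v)^2\big)
 \le\tilde\nu\big((K_{v,R-1}\sigma_v)^2\big)
    -\tilde\nu\big((K_{v,R+1}\sigma_v)^2\big).
\]
Consequently,
\[
 \nu\big((K_\Lambda\sigma_v-K_{v,R+1}\sigma_v)^2\big)
 \le q_{v,R-1}-q_{v,R+1}+6\|\nu-\nu K_{v,R+1}\|_1 .
\]
This applies to $\Lambda=\Lambda(v,R)$, and to $\Lambda=\Lambda(u,R)$ for each
$u\sim v$. Now \eqref{e:match} follows from the triangle inequality,
Cauchy--Schwarz and \eqref{e:dlr}.
\end{proof}

\begin{notation}
Fix $u\in V$, a radius $R\ge2$ and the spins outside $\Lambda=\Lambda(u,R)$. The
conditional law $\av{\,\cdot\,}$ is the Ising model on $\Lambda$ with field
$k_y=\sum_{z\notin\Lambda}J_{yz}\sigma_z$. A superscript $+$ refers to the plus
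boundary condition. Thus $|k|\le k^+$, and $k^+$ is supported at distance $R$
from $u$. We set
\[
 m_y=\av{\sigma_y},\qquad
 \Delta_{uv}=\av{\sigma_u\sigma_v}^+-\av{\sigma_u\sigma_v}\quad(v\sim u).
\]
By \eqref{e:ginibre} we have $\Delta_{uv}\ge0$. Note that $\Delta_{uv}$ is a
function of the spins outside the ball around its first index.
\end{notation}

Suppose that $0\le\dot J_{uv}\le C$. By \eqref{e:dlr}, we may replace
$\sigma_u\sigma_v$ in \eqref{e:deriv} by its conditional expectation. Under
$\nu_0$ we bound the latter by $\av{\sigma_u\sigma_v}^+$. We arrive at
\begin{equation}\label{e:reduction}
 -\frac{d}{dt}\log\lambda(J(t))
 \le\frac12\sum_{u\in V}\sum_{v\sim u}\dot J_{uv}\,\nu_1(\Delta_{uv})
    +C_R\sqrt n .
\end{equation}

\section{From local inequalities to free energy barriers}\label{S:barriers}

In this section we insert two bounds on $\Delta_{uv}$ into \eqref{e:reduction}
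and integrate.

\subsection{Local inequalities}

Both statements hold for every boundary condition outside $\Lambda(u,R)$. Their
proofs are postponed to Section~\ref{S:local}.

\begin{proposition}[Mean-field inequality]\label{prop:MF}
We have
\[
 \sum_{v\sim u}J_{uv}\Delta_{uv}\le m_u^+\artanh m_u^+ .
\]
Moreover, $\artanh m_y^+\le\sum_zJ_{yz}m_z^+$ for every $y\in\Lambda(u,R-1)$.
\end{proposition}

For the second inequality, let $\alpha_0=1$ and
$\alpha_{j+1}=\tanh((d-1)\artanh(\theta\alpha_j))$. This sequence decreases to
$\alpha(\theta)$. Define also
\[
 \psi(\theta,A):=\frac{\theta(1-\theta^2)}{1+\theta^2}\,\frac{A^2}{1+\theta A^2}.
\]

\begin{proposition}[Bethe inequality]\label{prop:bethe}
There are an absolute constant $\theta_0\in(0,\frac1{10}]$ and $1$-Lipschitz
functions $\varphi_\theta$ on $[-1,1]$, indexed by $\theta\in(0,\theta_0]$, with
the following property. Let $J\in\cJ_n(d,\beta)$, and suppose that
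$\theta=\tanh\beta$ satisfies $\theta\le\theta_0$ and $(d-1)\theta^2\le1$. Then,
with $\theta_{uv}=\tanh J_{uv}$,
\[
 \sum_{v\sim u}\frac{\theta_{uv}}{1+\theta_{uv}^2}\,\Delta_{uv}
 \le d\,\psi(\theta,\alpha_{R-1})
  +\sum_{v\sim u}\big(\varphi_{\theta_{uv}}(m_v)-\varphi_{\theta_{uv}}(m_u)\big).
\]
\end{proposition}

The last sum is a discrete divergence. It will become negligible after
summation over~$u$.

\subsection{The McKean--Vlasov barrier}

\begin{theorem}[Mean-field bound]\label{thm:MF}
For all $d\ge3$ and $\beta\ge0$, uniformly over $J\in\cJ_n(d,\beta)$ as
$n\to\infty$,
\[
 \log\trel(J)\le\BMF(J)+o(n).
\]
\end{theorem}

\begin{proof}
Fix $\eta>0$. For $t\in[0,1]$ let
\[
 P(t)=\max_{m\in[-1,1]^V}\Big(-\cF_{tJ}(m)+\eta\sum_um_u\Big).
\]
Replacing $m$ by $|m|$, we can choose a maximizer $\bar m=\bar m(t)\ge0$. It lies
in the open cube, so $\bar m=\tanh(tJ\bar m+\eta)\ge\tanh\eta$. The function $P$
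is convex, and $P'(t)=\sum_{uv\in E}J_{uv}\bar m_u\bar m_v$ for a.e.~$t$.

Define $m^{(0)}\equiv1$ and $m^{(j+1)}=\tanh(tJm^{(j)})$, and let
\[
 q=\max_{0\le y\le d\beta}\frac{\tanh y}{\tanh(y+\eta)}<1 .
\]
If $m^{(j)}\le r\bar m$ with $r\ge1$, concavity gives
$m^{(j+1)}\le r\tanh(tJ\bar m)\le rq\bar m$. Hence there is an $R\ge2$, depending
only on $d,\beta,\eta$, such that $m^{(j)}\le\bar m$ for all $j\ge R-1$.

Apply Proposition~\ref{prop:MF} to the couplings $tJ$ and this radius. By its
second part and induction, $m_y^+\le m_y^{(j)}$ on $\Lambda(u,R-j)$. Thus
$m_u^+\le\bar m_u$ and $\artanh m_u^+\le t(J\bar m)_u$. By its first part,
$\sum_vJ_{uv}\Delta_{uv}\le\bar m_u(J\bar m)_u$ for $t>0$. Now
\eqref{e:reduction} gives
\[
 -\frac{d}{dt}\log\lambda(tJ)\le P'(t)+C_\eta\sqrt n .
\]
We integrate, and use $P(0)\ge0$, $P(1)\le\BMF(J)+\eta n$ and \eqref{e:compare}.
This yields $\log\trel(J)\le\BMF(J)+\eta n+C_\eta\sqrt n$. As $\eta$ is
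arbitrary, the theorem follows.
\end{proof}

\subsection{The Bethe barrier}

We first record the derivative of \eqref{e:bethe}. The map
$y\mapsto(d-1)\artanh(\theta\tanh y)$ is strictly concave on $[0,\infty)$. It
follows that $\alpha(\theta)$ is non-decreasing and continuous, and smooth where
it is positive. By \eqref{e:alpha},
\[
 \frac{(1+\theta\alpha)^{d-1}-(1-\theta\alpha)^{d-1}}
      {(1+\theta\alpha)^{d}+(1-\theta\alpha)^{d}}
 =\frac{\alpha}{1+\theta\alpha^2}.
\]
Hence the right side of \eqref{e:bethe} is stationary in $\alpha$, and
\begin{equation}\label{e:Bprime}
 B_d'(\beta)=\frac d2\,\frac{(1-\theta^2)\alpha^2}{1+\theta\alpha^2}
 =\frac{1+\theta^2}{2\theta}\,d\,\psi(\theta,\alpha),\qquad B_d(0)=0 .
\end{equation}

\begin{proposition}[Upper bound]\label{prop:upper}
If $\tanh\beta\le\theta_0$ and $(d-1)\tanh^2\beta\le1$, then
\[
 \limsup_{n\to\infty}\frac1n\log T_n(d,\beta)\le B_d(\beta).
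\]
\end{proposition}

\begin{proof}
Take any sequence $J^n\in\cJ_n(d,\beta)$. For $t\in[0,\beta]$, set
$J^n_{uv}(t)=\min(J^n_{uv},t)$ and
\[
 \omega_n(t)=-\frac1n\frac{d}{dt}\log\lambda(J^n(t)).
\]
By \eqref{e:deriv}, $|\omega_n|\le d$. Fix $t>0$ such that \eqref{e:deriv} holds
for all $n$, and put $\theta=\tanh t$. Then $J^n(t)\in\cJ_n(d,t)$. On each edge,
either $\dot J^n_{uv}=0$, or $\dot J^n_{uv}=1$ and $\theta_{uv}=\theta$. Since
$\Delta_{uv}\ge0$, inequality \eqref{e:reduction} implies
\[
 n\,\omega_n(t)\le\frac{1+\theta^2}{2\theta}\sum_u\sum_{v\sim u}
    \frac{\theta_{uv}}{1+\theta_{uv}^2}\,\nu_1(\Delta_{uv})+C_R\sqrt n .
\]
Given $L$, choose $R$ as in Lemma~\ref{lem:balls} for $\nu_1$, and apply
Proposition~\ref{prop:bethe}. After exchanging the names of $u$ and $v$ in the
subtracted terms, the divergences add up to
\[
 \sum_u\sum_{v\sim u}\big(\varphi_{\theta_{uv}}(K_{u,R}\sigma_v)
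      -\varphi_{\theta_{uv}}(K_{v,R}\sigma_v)\big).
\]
The $\nu_1$-expectation of this sum is bounded by \eqref{e:match}. Since
$\alpha_{R-1}\le\alpha_L$, we obtain
\[
 \limsup_{n\to\infty}\omega_n(t)
 \le\frac{1+\theta^2}{2\theta}\Big(d\,\psi(\theta,\alpha_L)+\frac{2d}{\sqrt L}\Big).
\]
By \eqref{e:Bprime}, the right side tends to $B_d'(t)$ as $L\to\infty$. Fatou's
lemma gives $\limsup_n\int_0^\beta\omega_n\,dt\le B_d(\beta)$, and we conclude by
\eqref{e:compare}.
\end{proof}

\subsection{The worst case}

For even $n$, let $\Omega_0=\{\sigma:\sum_u\sigma_u=0\}$. A spin flip changes the
function $\operatorname{sign}(\sum_u\sigma_u)$ only if it enters or leaves
$\Omega_0$. Using this test function, we find
\begin{equation}\label{e:bottleneck}
 \lambda(J)\,\big(1-\mu(\Omega_0)\big)\le Cn\,\mu(\Omega_0).
\end{equation}
Together with Appendix~\ref{S:random}, this gives the main result.

\begin{theorem}[Slowest relaxation at bounded degree]\label{thm:main}
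There is an absolute constant $d_0$ such that the following holds.
\begin{enumerate}
\item If $d\ge d_0$ and $(d-1)\tanh^2\beta\le1$, then
\[
 T_n(d,\beta)=\exp\big(nB_d(\beta)+o(n)\big).
\]
For even $n$, this rate is attained with high probability by a uniformly random
$d$-regular graph with all couplings equal to $\beta$.
\item If $d\ge3$ and $(d-1)\tanh^2\beta>1$, then
\[
 \liminf_{n\to\infty}\frac1n\log T_n(d,\beta)>B_d(\beta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $d_0=1+\theta_0^{-2}$. The assumptions of (1) then imply
$\tanh\beta\le\theta_0$, so Proposition~\ref{prop:upper} gives the upper bound.
If $B_d(\beta)=0$, the lower bound in (1) follows from $\trel\ge1$. In all
remaining cases, the lower bounds for even $n$ follow from
Lemma~\ref{lem:random}, \eqref{e:bottleneck} and \eqref{e:compare}. For odd $n$,
add an isolated vertex.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}\,(1), the largest total variation
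mixing time and the largest inverse logarithmic Sobolev constant over
$\cJ_n(d,\beta)$ are also $\exp(nB_d(\beta)+o(n))$. Moreover, along even $n$,
\[
 \inf_{J\in\cJ_n(d,\beta)}\mu(\Omega_0)=\exp\big(-nB_d(\beta)+o(n)\big).
\]
\end{corollary}

\begin{proof}
The first two quantities lie between $C^{-1}\trel$ and
$C\trel\log(1/\min\mu)$, see \cite{DSC}, and $\log(1/\min\mu)\le Cn$. The lower
bound on $\mu(\Omega_0)$ follows from \eqref{e:bottleneck} and the theorem. The
upper bound is Lemma~\ref{lem:random}.
\end{proof}

\begin{remark}
On a $d$-regular graph with constant coupling $b/d$, the ratio $\BMF/n$ is the
Curie--Weiss barrier at inverse temperature $b$. This number is also the limit
of $B_d(b/d)$ as $d\to\infty$. So Theorem~\ref{thm:MF} is asymptotically sharp
for large degree.
\end{remark}

\begin{remark}
We do not prove part (1) of Theorem~\ref{thm:main} for $3\le d<d_0$. The
restriction enters only through Lemma~\ref{lem:edge}. Nor do we identify the
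worst-case rate beyond the Kesten--Stigum threshold.
\end{remark}

\section{Comparison with the plus boundary condition}\label{S:local}

We now prove Propositions~\ref{prop:MF} and~\ref{prop:bethe}. Consider a finite
ferromagnet on $\Lambda$, fields $|k|\le k^+$, and a vertex $u$ with $k_u^+=0$.
Put $\ell=\artanh m_u$. For the model on $\Lambda\setminus\{u\}$ with field $w$,
let $Z(w)$ be the partition function and $M_v(w)$ the magnetization at $v$. The
spin $\sigma_u$ exerts the field $\sigma_u\tau$ on this model, where
$\tau_v=J_{uv}$. Therefore
\begin{equation}\label{e:ell}
 \ell=\frac12\log\frac{Z(k+\tau)}{Z(k-\tau)} .
\end{equation}
For any fields $w,w'$ with $|w'|\le w$ we have
\begin{equation}\label{e:increment}
 M_v(k+w)-M_v(k+w')\ge M_v(k^++w)-M_v(k^++w').
\end{equation}
Indeed, this is Lemma~\ref{lem:corr} with $s=(w-w')/2$, after both $k$ and $k^+$
are shifted by $(w+w')/2\ge0$.

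\subsection{Cavity fields}

Order the neighbors of $u$, and fix one of them, $v$. Let $\tau'$ be the
restriction of $\tau$ to the neighbors preceding $v$, and $\tau''$ its
restriction to all neighbors other than $v$. Define $p,\eps,c,\delta$ by
\[
 M_v(k\pm\tau')=p\pm\eps,\qquad M_v(k\pm\tau'')=c\pm\delta,
\]
and set
\[
 h_v=\artanh\frac{\theta_{uv}\,p}{1+\theta_{uv}\,\eps}.
\]
Switch on the components of $\pm\tau$ in \eqref{e:ell} one at a time. The
component at $v$ multiplies the partition function by
$\cosh J_{uv}\,(1+\theta_{uv}\eps\pm\theta_{uv}p)$. We obtain the exact identity
\begin{equation}\label{e:weitz}
 \ell=\sum_{v\sim u}h_v .
\end{equation}
On a tree, $p=c$ and $\eps=\delta=0$. The next lemma bounds the deviation of $p$
from $c$ by two quantities which will enter $\Delta_{uv}$ with a favorable sign.

\begin{lemma}\label{lem:cavity}
Let $D=\delta-\delta^+$ and $S=p^+-c^+$. Then
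\[
 D\ge0,\qquad S\ge0,\qquad |p-c|\le D+S .
\]
Moreover, $0\le\eps\le\delta\le1$, $|c|\le c^+$ and $|p|\le p^+\le M_v(k^+)$.
\end{lemma}

\begin{proof}
Inequality \eqref{e:increment} with $w=\tau''=-w'$ gives $D\ge0$. Take next
$w=\tau''$ and average over $w'=\pm\tau'$. This gives
$c+\delta-p\ge c^++\delta^+-p^+$, that is, $p-c\le D+S$. Replacing $k$ by $-k$
reverses the signs of $p$ and $c$ and preserves $\delta$. Hence $|p-c|\le D+S$.
For $k=k^+$ this reads $|S|\le S$, so $S\ge0$. The same argument with
$(0,\tau')$ in place of $(\tau',\tau'')$ shows that $M_v(k^+)-p^+\ge0$. The
remaining claims hold because $M_v$ is an odd and increasing function of the
field.
\end{proof}

\begin{lemma}[Tree bound]\label{lem:tree}
Consider a ferromagnet with degrees at most $d$, couplings at most
$\beta=\artanh\theta$ and field $k^+\ge0$. If $u$ has at most $d-1$ neighbors and
lies at distance at least $j$ from the support of $k^+$, then
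$m_u^+\le\alpha_j$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, identity \eqref{e:weitz} and
Lemma~\ref{lem:cavity} give
\begin{equation}\label{e:recursion}
 \artanh m_u^+\le\sum_{v\sim u}\artanh\big(\theta_{uv}M_v(k^+)\big).
\end{equation}
In $\Lambda\setminus\{u\}$, each $v\sim u$ has at most $d-1$ neighbors and lies at
distance at least $j-1$ from the support of $k^+$. We conclude by induction.
\end{proof}

\subsection{The mean-field inequality}

\begin{proof}[Proof of Proposition~\ref{prop:MF}]
Inequality \eqref{e:recursion} holds at every vertex without field, whatever its
degree. By convexity and Griffiths' inequality, each of its terms is at most
$J_{uv}M_v(k^+)\le J_{uv}m_v^+$. This proves the second claim.

For the first claim, let $H_s=\sum_vJ_{uv}M_v(k+s\tau)$ for $s\in[-1,1]$, and
write $H_{\pm1}=\hat c\pm\hat\delta$. By \eqref{e:ell}, and by conditioning on
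$\sigma_u$,
\[
 \ell=\frac12\int_{-1}^1H_s\,ds,\qquad
 \sum_vJ_{uv}\av{\sigma_u\sigma_v}=\hat\delta+m_u\hat c .
\]
By \eqref{e:increment}, $H_1-H_s\ge H_1^+-H_s^+$. The case $s=-1$ gives
$\hat D:=\hat\delta-\hat\delta^+\ge0$. Put $\hat S=\ell^+-\hat c^+$. Integrating
over $s$ gives $\ell-\hat c\le\hat D+\hat S$. As in Lemma~\ref{lem:cavity}, it
follows that $|\ell-\hat c|\le\hat D+\hat S$ and $\hat S\ge0$. Therefore
\begin{align*}
 \sum_vJ_{uv}\Delta_{uv}
 &=-\hat D+m_u^+(\ell^+-\hat S)-m_u\hat c\\
 &\le m_u^+\ell^+-m_u\ell-(1-|m_u|)\hat D-(m_u^+-|m_u|)\hat S
 \le m_u^+\ell^+ .\qedhere
\end{align*}
\end{proof}

\subsection{The Bethe inequality}

We work with a single edge $uv$. Let $a$ be the magnetization of $u$ after this
edge is deleted. By \eqref{e:ginibre}, $|a|\le a^+$.

\begin{lemma}[Edge inequality]\label{lem:edge}
There are an absolute constant $\theta_0\in(0,\frac1{10}]$ and $1$-Lipschitz
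functions $\varphi_\theta$ such that the following holds. Suppose that
$\theta=\theta_{uv}\le\theta_0$, that $(d-1)\theta^2\le1$, and that
$\max\{a^+,p^+,\alpha(\theta)\}\le A\le1$. Then
\begin{equation}\label{e:edge}
 \frac{\theta}{1+\theta^2}\,\Delta_{uv}
 \le\psi(\theta,A)+m_u\Big(\frac\ell d-h_v\Big)
    +\varphi_\theta(m_v)-\varphi_\theta(m_u).
\end{equation}
\end{lemma}

\begin{proof}
In this proof all constants, including those in $O(\cdot)$, are absolute, and
$\theta_0$ is taken small in terms of them. By Lemma~\ref{lem:cavity}, the
numbers $|a|,|c|,|p|$ are at most $A$. Set
\[
 g(x)=\frac{x}{1+\theta x},\qquad \kappa=\frac{1+\theta^2}{1-\theta^2},\qquad
 Q(r)=\frac{\theta\,(r^2-\theta^2m_u^2)}{(1-\theta^2)^2}.
\]

\emph{Step 1: exact formulas.}
When the edge is deleted, the conditional mean of $\sigma_v$ given $\sigma_u$ is
$c+\delta\sigma_u$. So the means of $\sigma_u$, $\sigma_v$ and $\sigma_u\sigma_v$
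are $a$, $c+a\delta$ and $x:=\delta+ac$. Restoring the edge multiplies the weights
by $1+\theta\sigma_u\sigma_v$. Hence
$\av{\sigma_u\sigma_v}=\theta+(1-\theta^2)g(x)$, and
\begin{equation}\label{e:Delta}
 \frac{\theta}{1+\theta^2}\,\Delta_{uv}=\frac\theta\kappa\big(g(x^+)-g(x)\big),
 \qquad \psi(\theta,A)=\frac\theta\kappa\,g(A^2).
\end{equation}
Put $b=c/(1+\theta\delta)$ and $y=1+\theta ab$, so that
$1+\theta x=(1+\theta\delta)y$. The same reweighting gives
\begin{equation}\label{e:magn}
 m_u=\frac{a+\theta b}{y},\qquad
 m_v=r+\frac{(1-\theta^2)\,\delta a}{(1+\theta\delta)y},
 \qquad\text{where } r:=\frac{b+\theta a}{y}.
\end{equation}
Solving the reweighting formulas for the means before reweighting, we get
\[
 a=\frac{(1+\theta x)(m_u-\theta m_v)}{1-\theta^2},\qquad
 c+a\delta=\frac{(1+\theta x)(m_v-\theta m_u)}{1-\theta^2},
\]
and therefore
\begin{equation}\label{e:quartic}
 a^4+b^4\le C(m_u^4+m_v^4).
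\end{equation}
Next, $r-\theta m_u=(1-\theta^2)b/y$ and
$r+\theta m_u=((1+\theta^2)b+2\theta a)/y$. Substituting these shows that
$g(ab)-\kappa m_ub+yQ(r)=0$. Thus
\begin{equation}\label{e:treeid}
 g(ab)-\kappa m_ub+Q(r)=-\theta ab\,Q(r)=O\big(\theta^2(a^4+b^4)\big).
\end{equation}

\emph{Step 2: the given boundary condition.}
We compare the three terms on the left of \eqref{e:treeid} with their
counterparts in the presence of cycles. First,
\[
 g(x)-g(\delta)=\frac{g(ab)}{1+\theta\delta}
 =g(ab)-\theta\delta\,ab+O(\theta^2\delta A^2).
\]
Second, let $h_0=\artanh(\theta c/(1+\theta\eps))$. Then
$|h_v-h_0|\le\theta|p-c|/(1-\theta^2)$, and
\[
 \frac{h_0}\theta=b+\frac{\theta(\delta-\eps)b}{1+\theta\eps}+O(\theta^2|b|^3).
\]
Since $m_u=a+O(\theta A)$, $|m_u|\le C(|a|+|b|)$ and $0\le\eps\le\delta$, this
yields
\[
 \frac{\kappa m_uh_0}\theta=\kappa m_ub+\theta(\delta-\eps)\,ab
   +O(\theta^2\delta A^2)+O\big(\theta^2(a^4+b^4)\big).
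\]
Third, $m_v^2\ge r^2+2r(m_v-r)$ and $r=b+O(\theta A)$. So \eqref{e:magn} gives
\[
 Q(m_v)\ge Q(r)+2\theta\delta\,ab-C\theta^2\delta A^2 .
\]
We add the first and third relations and subtract the second. The explicit
corrections proportional to $ab$ sum to $\theta\eps\,ab\ge-\theta\delta A^2$.
Using \eqref{e:treeid}, we obtain
\begin{equation}\label{e:lower}
\begin{split}
 g(x)-g(\delta)&\ge\frac{\kappa m_uh_v}\theta-Q(m_v)
     -(1+C\theta)\,\theta\delta A^2\\
  &\qquad-(1+C\theta)\,|m_u|\,|p-c|-C\theta^2(a^4+b^4).
\end{split}
\end{equation}

\emph{Step 3: the plus boundary condition.}
On $[0,2]$ we have $g'\ge1-4\theta$ and $g''\le-(2-C\theta)\theta$. Also
$0\le a^+c^+=a^+(p^+-S)\le A^2-AS$. Hence
\begin{align*}
 g(x^+)-g(\delta^+)&\le g(\delta^++A^2)-g(\delta^+)-(1-4\theta)AS\\
  &\le g(A^2)-(2-C\theta)\,\theta\delta^+A^2-(1-4\theta)AS .
\end{align*}
Finally, $g(\delta)-g(\delta^+)\ge(1-4\theta)D$. We combine these two bounds with
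\eqref{e:lower}, writing $\delta=\delta^++D$ in the error term there. The total
coefficient of $\theta\delta^+A^2$ is at most $-1+C\theta\le0$. Since $A\le1$, the
terms containing $D$ and $S$ add up to at most
\[
 -(1-6\theta)A(D+S)\le-(1-6\theta)A\,|p-c|,
\]
by Lemma~\ref{lem:cavity}. With \eqref{e:quartic}, we arrive at
\begin{equation}\label{e:combined}
 g(x^+)-g(x)\le g(A^2)-\frac{\kappa m_uh_v}\theta+Q(m_v)+\mathrm{Err},
\end{equation}
where
\[
 \mathrm{Err}=C\theta^2(m_u^4+m_v^4)
   +\big[(1+C\theta)|m_u|-(1-6\theta)A\big]\,|p-c| .
\]
We have $|m_u|\le(1+C\theta)A$ and $|p-c|\le2A$. So for an absolute constant
$C_0\ge1$, which we now fix,
\[
 \mathrm{Err}\le C_0\theta^2(m_u^4+m_v^4)+C_0\theta A^2\chi,
 \qquad \chi:=\ind_{\{|m_u|>(1-C_0\theta)A\}} .
\]

\emph{Step 4: the Kesten--Stigum condition.}
Define
\[
 \varphi_\theta(m)=\frac{\theta^2m^2}{1-\theta^4}+C_0\theta^3m^4,
\]
which is $1$-Lipschitz on $[-1,1]$ for small $\theta_0$. Multiply
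\eqref{e:combined} by $\theta/\kappa\le\theta$, recall \eqref{e:Delta}, and note
that
\[
 \frac\theta\kappa\,Q(m_v)=\frac{\theta^2(m_v^2-m_u^2)}{1-\theta^4}
   +\frac{\theta^2m_u^2}{1+\theta^2}.
\]
We see that \eqref{e:edge} follows once we show
\begin{equation}\label{e:W}
 W:=\frac{m_u\ell}{d\theta^2}-\frac{m_u^2}{1+\theta^2}
 \ge2C_0\theta\,m_u^4+C_0A^2\chi .
\end{equation}
The Kesten--Stigum condition says precisely that $d\theta^2\le1+\theta^2$.
Therefore
\begin{equation}\label{e:Wlower}
 W\ge\tfrac12\big(m_u\artanh m_u-m_u^2\big)\ge\tfrac16m_u^4 .
\end{equation}
For $\theta_0\le1/(24C_0)$, half of $W$ covers the first term on the right of
\eqref{e:W}. It remains to prove $W\ge2C_0A^2$ when $\chi=1$. In that case
$|m_u|\ge A/2$.

If $d\theta^2\le1/(8C_0+1)$, then $W\ge8C_0m_u^2\ge2C_0A^2$.

Otherwise, $(d-1)\theta\ge\xi:=1/((16C_0+2)\theta_0)$, and we may assume
$\xi\ge4$. The right side of \eqref{e:alpha} is at least $\tanh(\xi\alpha)$,
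which exceeds $1/2$ at $\alpha=1/2$. Thus $\alpha(\theta)\ge1/2$, and then
$A\ge\alpha(\theta)\ge\tanh(\xi/2)$. Consequently
\[
 |m_u|\ge(1-C_0\theta_0)\tanh(\xi/2).
\]
This lower bound tends to $1$ as $\theta_0\to0$. So for small $\theta_0$, the
first inequality in \eqref{e:Wlower} gives $W\ge2C_0$. This proves \eqref{e:W}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bethe}]
Let $\theta=\tanh\beta$ and $A=\alpha_{R-1}$. Apply Lemma~\ref{lem:tree} to $u$
with the edge $uv$ deleted, and to $v$ with the vertex $u$ deleted. This gives
$a^+\le A$ and $p^+\le M_v(k^+)\le A$. Moreover
$\alpha(\theta_{uv})\le\alpha(\theta)\le A$. Hence \eqref{e:edge} holds for each
$v\sim u$, with parameter $\theta_{uv}$. The function $\psi(\cdot,A)$ is
non-decreasing on $[0,\frac1{10}]$, so $\psi(\theta_{uv},A)\le\psi(\theta,A)$.
Now sum over $v$. By \eqref{e:weitz},
\[
 \sum_{v\sim u}m_u\Big(\frac\ell d-h_v\Big)
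 =\Big(\frac{\deg u}{d}-1\Big)m_u\ell\le0,
\]
and the proposition follows.
\end{proof}

\appendix

\section{A correlation inequality}\label{S:corr}

The following lemma is an instance of the duplicate variable method of Lebowitz
\cite{Leb}; see also \cite{Hig}. The complementary bound, which compares the
field $k$ with the zero field, is the theorem of Ding, Song and Sun \cite{DSS}.
We do not need it here.

\begin{lemma}\label{lem:corr}
Let $M_v(w)$ be the magnetization at $v$ of a finite ferromagnet with field $w$.
If $|k|\le k^+$ and $s\ge0$, then
\[
 M_v(k+s)-M_v(k-s)\ge M_v(k^++s)-M_v(k^+-s).
\]
\end{lemma}

\begin{proof}
For a vertex set $W$, let $Z_W(w)$ and $\av{\,\cdot\,}_{W,w}$ refer to the model
on $W$ with couplings $2J$ and field $2w$. Take independent samples with fields
$k+s$ and $k-s$, and let $U$ be the set where they differ. The law of $U$ is
$P_k(U)\propto Z_U(s)\,Z_{U^c}(k)$, and
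\[
 M_v(k+s)-M_v(k-s)=2\sum_UP_k(U)\,\ind_{\{v\in U\}}\av{\sigma_v}_{U,s}.
\]
By Griffiths' inequality, the function averaged here increases with $U$. For
$y\notin W$,
\[
 \frac{Z_{W\cup\{y\}}(w)}{Z_W(w)}
 =2\Big\langle\cosh\Big(2w_y+2\sum_{z\in W}J_{yz}\sigma_z\Big)\Big\rangle_{W,w}.
\]
Expand the hyperbolic cosine. For $w\ge0$ this ratio increases with $W$, by
Griffiths' inequality. Hence $P_{k^+}$ satisfies the FKG lattice condition. By
\eqref{e:ginibre}, the ratio for $w=k$ is at most the ratio for $w=k^+$. Hence
$P_k(U)/P_{k^+}(U)$ increases with $U$. The FKG inequality for $P_{k^+}$ now gives
the claim.
\end{proof}

\section{Balanced configurations on random regular graphs}\label{S:random}

The first bound below is known; compare \cite{GM,CHK,GPY}. The second uses
non-backtracking walks to detect a planted partition, as in \cite{BMR}. Its
antiferromagnetic analogue appears in \cite{CLMS}.

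We quote two facts about a uniformly random $d$-regular graph, $d\ge3$, with all
couplings equal to $\beta$. By Dembo and Montanari \cite{DM},
\begin{equation}\label{e:DM}
 \frac1n\log Z\longrightarrow\log2+\frac d2\log\cosh\beta+B_d(\beta)
 \qquad\text{in probability}.
\end{equation}
By Friedman \cite{Fri}, with high probability the adjacency matrix has norm at
most $2\sqrt{d-1}+o(1)$ on the vectors with sum zero.

\begin{lemma}\label{lem:random}
Along even $n$, with high probability
$\mu(\Omega_0)\le\exp(-nB_d(\beta)+o(n))$. If $(d-1)\tanh^2\beta>1$, then
$B_d(\beta)$ can be replaced by $B_d(\beta)+c$ for some $c=c(d,\beta)>0$.
\end{lemma}

\begin{proof}
We may work with a uniform pairing of the $dn$ half-edges, which produces a
simple graph with probability bounded away from zero. Let $M=dn/2$ and
$\theta=\tanh\beta$. Fix $\sigma\in\Omega_0$, and let $X$ be the number of pairs
joining opposite spins. The weight of $\sigma$ is $e^{\beta(M-2X)}$. The law of
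$X$ is unchanged if we instead fix the pairing and give the half-edges
independent uniform signs, conditioned to have sum zero. This condition has
probability at least $1/(dn+1)$. Therefore
\begin{equation}\label{e:first}
 \mathbb E\big[e^{\beta(M-2X)}\ind_{\{X=j\}}\big]
 \le(dn+1)(\cosh\beta)^M\,
   \mathbb P\big[\mathrm{Bin}\big(M,\tfrac{1-\theta}2\big)=j\big].
\end{equation}
Sum over $j$ and $\sigma$. Markov's inequality and \eqref{e:DM} give the first
claim.

Now let $(d-1)\theta^2>1$. Fix an integer $k\ge2$ with
$\zeta:=(d-1)^k\theta^k>6k(d-1)^{k/2}$. Let $Y(\sigma)$ be the sum of
$\sigma_u\sigma_v$ over all directed non-backtracking walks of length $k$, where
$u$ and $v$ are the endpoints of the walk. This is the quadratic form of a
polynomial in the adjacency matrix, namely
\[
 (d-1)^{k/2}\Big(U_k-\frac{U_{k-2}}{d-1}\Big)\Big(\frac{\cdot}{2\sqrt{d-1}}\Big),
\]
where $U_k$ is the Chebyshev polynomial of the second kind. Since $|U_k|\le k+1$
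on $[-1,1]$, Friedman's theorem shows that with high probability
\begin{equation}\label{e:spectral}
 Y(\sigma)\le3k(d-1)^{k/2}n\le\tfrac12\zeta n
 \qquad\text{for all }\sigma\in\Omega_0 .
\end{equation}

Fix $\sigma\in\Omega_0$ again, and condition on $X=j$, where
$|j/M-(1-\theta)/2|\le\eta$ for a small $\eta>0$. Reveal a non-backtracking walk
pair by pair. Each step changes the spin with probability $j/M+O(1/n)$, and a
vertex is revisited with probability $O(1/n)$. Hence, for small $\eta$ and large
$n$,
\[
 \mathbb E[Y(\sigma)\mid X=j]=nd(d-1)^{k-1}\Big(1-\frac{2j}M\Big)^k+O(1)
 \ge\tfrac34\zeta n .
\]
The conditioned pairing is the image of a fixed one under independent uniform
permutations of the plus half-edges and of the minus half-edges. A transposition
changes $Y(\sigma)$ by $O(1)$. By Azuma's inequality for random permutations,
\[
 \mathbb P\big[Y(\sigma)\le\tfrac12\zeta n\mid X=j\big]\le e^{-c_1n}
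\]
for some $c_1>0$. The remaining values of $j$ have exponentially small total
probability on the right of \eqref{e:first}. Thus, for some $c>0$ and large $n$,
\[
 \mathbb E\sum_{\sigma\in\Omega_0}e^{\beta(M-2X)}\,
    \ind_{\{Y(\sigma)\le\zeta n/2\}}
 \le2^n(\cosh\beta)^Me^{-2cn}.
\]
On the event \eqref{e:spectral} the sum equals $Z\mu(\Omega_0)$. Markov's
inequality and \eqref{e:DM} complete the proof.
\end{proof}

\end{document}
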